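# A short proof of Zbinden's theorem on Morse boundaries of graphs of groups with finite edge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zbinden proved that the Morse boundary of an infinitely ended graph of groups with finite edge groups is determined by the Morse boundaries of the vertex groups. We give a short, elementary proof. We replace the Morse gauge of a ray by countably many integers, each of which is attained on a finite initial segment. The main step then becomes a diagonal argument followed by the Schröder–Bernstein theorem.

## 1. Introduction

All groups are finitely generated and all graphs of groups are finite. We write $\partial G$ for the Morse boundary of $G$ [CS, C], with its direct limit topology. For a graph of groups $\mathcal G$, let $h(\mathcal G)$ be the set of homeomorphism types of Morse boundaries of those vertex groups that are infinite and not virtually cyclic.

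**Theorem A** (Zbinden [Z1, Theorem 1.1]). *Let $\mathcal G,\mathcal G'$ be graphs of groups with finite edge groups whose fundamental groups have infinitely many ends. If $h(\mathcal G)=h(\mathcal G')$, then $\partial\pi_1\mathcal G\cong\partial\pi_1\mathcal G'$.*

The essential case is the following.

**Theorem B** ([Z1, Theorem 1.2]). *Let $A,A',B,B'$ be infinite groups with $\partial A\cong\partial A'$ and $\partial B\cong\partial B'$. Then $\partial(A*B)\cong\partial(A'*B')$.*

### Previous work

Martin and Świątkowski [MS] proved both theorems for hyperbolic groups. They extend the boundary homeomorphisms to bijections of the factors, apply these to normal forms, and finish with a theorem of Papasoglu and Whyte. Related results for other compact metrizable boundaries are in [S, KS].

For Morse boundaries, the difficulty is that a bijection and its inverse must both preserve uniformly Morse sets, and there may be no countable cofinal family of such sets. Zbinden [Z1] overcame this, and adapted her method to some infinite edge groups in [Z2]. Hers is the only earlier proof of Theorem A that I know of.

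### What is new

The theorems are not new, and we keep the overall plan of [MS, Z1]. The proof is simpler in three ways.

1. **The bijection.** In [Z1] it is built by a back-and-forth construction. Each choice is tested by attaching a second ray and mapping it back through the inverse homeomorphism, and a chain of gauge and neighbourhood estimates then proves continuity. We replace this by a diagonal choice inside a single group, which does not involve the homeomorphism (Lemma 4(a)). Two injections result, and Schröder–Bernstein combines them.

2. **The free product.** We test the Morse property only on injective paths. The Morse constants of a geodesic in $A*B$ are then exactly the suprema of those of its syllables. This makes the auxiliary "combinatorial Morse boundary" of [Z1] unnecessary.

3. **The prerequisites.** The proof in [Z1] uses the Cordes–Hume description of the strata as Gromov boundaries, the Cordes–Durham theorem on compact Morse boundaries, visibility, and ideal triangles. We use none of these.

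### Results quoted

We quote three results, all of which are also used in [Z1].

**(Q1)** [C, Lemma 2.3]. If two sides of a finite geodesic triangle are $N$-Morse, then the third is $N'$-Morse, where $N'$ depends only on $N$.

**(Q2)** [C, Main Theorem]. Quasi-isometric groups have homeomorphic Morse boundaries. In particular, we may choose generating sets freely.

**(Q3)** [PW, Theorem 0.3]. Suppose two groups with infinitely many ends decompose as graphs of groups with finite edge groups. If the decompositions have the same set of quasi-isometry types of vertex groups, ignoring multiplicities, then the two groups are quasi-isometric.

The last is used only to deduce Theorem A from Theorem B.

## 2. Preliminaries

This section proves standard facts in the form we need; compare [BH, III.H.1.11], [C, §2] and [CD, Lemma 4.1].

We work in a Cayley graph of $G$, and paths and geodesics are edge paths. A geodesic $\gamma$ is *$N$-Morse* if every $(\lambda,\varepsilon)$-quasi-geodesic with endpoints on $\gamma$ lies within $N(\lambda,\varepsilon)$ of $\gamma$. A family of geodesics is *uniformly Morse* if one function $N$, called a *gauge*, works for all its members.

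### Morse constants

For an integer $k\ge1$, a *$k$-path* is a finite path $q_0,\dots,q_r$ with $|i-j|\le k\,d(q_i,q_j)$ for all $i,j$. It never repeats a vertex. For a geodesic $\gamma$, put
$$
m_k(\gamma)=\sup d\big(v,\gamma[x,y]\big)\in\{0,1,2,\dots,\infty\}.
$$
Here $x,y$ range over the vertices of $\gamma$, $\gamma[x,y]$ is the subsegment between them, and $v$ ranges over the vertices of $k$-paths from $x$ to $y$. Directly from the definition,
$$
m_k(\gamma)=\sup_\sigma m_k(\sigma)\qquad\text{and}\qquad m_k(\sigma)\le k\cdot\operatorname{length}(\sigma),\tag{1}
$$
where $\sigma$ ranges over the finite subsegments of $\gamma$.

We use one source of $3$-paths.

**(P)** *Let $c$ be a vertex of a geodesic $\beta$ nearest to a vertex $y$. A subsegment of $\beta$ ending at $c$, followed by a geodesic $[c,y]$, is a $3$-path.*

Indeed, for vertices $u\in\beta$ and $v\in[c,y]$ we have $d(c,v)\le d(u,v)$. Hence $d(u,c)+d(c,v)\le d(u,v)+2d(c,v)\le3d(u,v)$.

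**Lemma 1.** *A family of geodesics is uniformly Morse if and only if each $m_k$ is bounded on it.*

*Proof.* Let $\gamma$ be $N$-Morse, and let $q_0,\dots,q_r$ be a $k$-path from $\gamma(s)$ to $\gamma(t)$, where $s\le t$. This path is a $(k,2)$-quasi-geodesic. So, with $D=N(k,2)$, there are integers $t_i$ with $d(q_i,\gamma(t_i))\le D$, $t_0=s$ and $t_r=t$. Consecutive $t_i$ differ by at most $2D+1$. If $t_i>t$, let $j\le i$ be the first index with $t_j>t$. Then $d(q_j,q_r)\le3D+1$, so $d(q_i,q_r)\le r-j\le k(3D+1)$. The case $t_i<s$ is symmetric. Thus $m_k(\gamma)\le k(3D+1)$.

Conversely, take a $(\lambda,\varepsilon)$-quasi-geodesic with endpoints on $\gamma$. Sample it at its ends and at unit time intervals, move the samples to nearest vertices, and join consecutive ones by geodesics. For some integer $K=K(\lambda,\varepsilon)$, the resulting path $(w_i)$ is within Hausdorff distance $K$ of the quasi-geodesic and satisfies $|i-j|\le K\,d(w_i,w_j)+K$. Walk along it, always jumping to the last visit to the current vertex. This erases loops of length at most $K$ and leaves a $2K$-path. So the quasi-geodesic lies within $m_{2K}(\gamma)+2K+1$ of $\gamma$. ∎

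### The topology

A *based* geodesic is a segment or ray starting at $1$. For based geodesics $\gamma_n$ and a ray $\gamma$, write $\gamma_n\to\gamma$ if each initial segment of $\gamma$ is an initial segment of $\gamma_n$ for all large $n$. By local finiteness, any sequence whose lengths tend to infinity has a convergent subsequence (rays have length $\infty$). By (1) and Lemma 1, a limit of uniformly Morse geodesics is Morse.

The set $\partial G$ consists of the based Morse rays modulo finite Hausdorff distance. Each based Morse geodesic $\gamma$ thus has an endpoint $\gamma^+$ in $\overline G=G\sqcup\partial G$. Declare $C\subseteq\overline G$ closed if the following holds.

**(T)** *Whenever $\gamma_n\to\gamma$, with the $\gamma_n$ uniformly Morse and $\gamma_n^+\in C$, we have $\gamma^+\in C$.*

Points of $G$ are both open and closed. On $\partial G$ this is the usual direct limit topology. Indeed, a set is closed in the direct limit when it meets each stratum $\partial^NG$ in a closed set, and closed subsets of $\partial^NG$ are defined by limits of $N$-Morse rays [C, §3]; see also [CSZ].

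**Lemma 2.** *Let $\alpha_n,\beta_n$ be based Morse geodesics, with the $\alpha_n$ uniformly Morse, and let $D\ge0$. Suppose that for each $n$, either $\beta_n^+=\alpha_n^+$ or $\beta_n^+$ is a vertex within $D$ of $\alpha_n$. Then:*

*(a) each $\beta_n$ lies within $R=2D+1+\sup_n m_3(\alpha_n)$ of $\alpha_n$;*

*(b) the $\beta_n$ are uniformly Morse;*

*(c) if $\alpha_n\to\alpha$ and $\beta_n\to\beta$, then $\alpha^+=\beta^+$.*

*Proof.* (a) Let $y$ be a vertex of $\alpha_n$, and $c$ a vertex of $\beta_n$ nearest to $y$. By (P), the vertices of $\beta_n$ up to $c$ lie within $m_3(\alpha_n)$ of $\alpha_n$. If $\beta_n$ is a segment, take $y$ within $D$ of its endpoint; then the rest of $\beta_n$ has length at most $2D$. If $\beta_n$ is a ray, it is asymptotic to $\alpha_n$, so $c$ goes to infinity with $y$.

(b) By (a), each finite subsegment of $\beta_n$ is a side of a quadrilateral whose other sides are a subsegment of $\alpha_n$ and two geodesics of length at most $R$. These other sides are uniformly Morse by (1) and Lemma 1. Apply (Q1) twice, and then (1).

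(c) By (a), $d(\alpha_n(t),\beta_n(t))\le2R$ whenever both points are defined. This passes to the limit. ∎

**Lemma 3.** *(a) Let $\gamma_n$ be based Morse geodesics and $z\in\partial G$. Then $\gamma_n^+\to z$ if and only if the $\gamma_n$ are uniformly Morse and every subsequence of $(\gamma_n)$ has a further subsequence converging to a ray with endpoint $z$.*

*(b) A family of based Morse geodesics is uniformly Morse if and only if every sequence of their endpoints has a subsequence converging in $\overline G$.*

*Proof.* (a) If the condition holds, then by (T) every closed set containing $\gamma_n^+$ for infinitely many $n$ contains $z$. So $\gamma_n^+\to z$.

Suppose that $\gamma_n^+\to z$ but the condition fails. The lengths tend to infinity, since finite subsets of $G$ are closed. After passing to a subsequence, either

- (i) $m_k(\gamma_n)\to\infty$ for some $k$, or
- (ii) the $\gamma_n$ are uniformly Morse and converge to a ray with endpoint $w\ne z$.

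In both cases Lemma 2, with every $\alpha_n$ equal to one ray ending at $z$, shows that only finitely many $\gamma_n$ end at $z$. Discard these. Let $C$ consist of the remaining endpoints, together with $w$ in case (ii). Since $z\notin C$, we get a contradiction by showing that $C$ is closed.

Let $\alpha_j\to\alpha$, with the $\alpha_j$ uniformly Morse and $\alpha_j^+\in C$. If some endpoint occurs infinitely often, it equals $\alpha^+$ by Lemma 2(c). Otherwise $\alpha_j^+=\gamma_{n_j}^+$ for large $j$, with $n_j\to\infty$. Then Lemma 2(b) excludes (i), and Lemma 2(c) gives $\alpha^+=w$. So $\alpha^+\in C$.

(b) A sequence in a uniformly Morse family has a subsequence that is constant or converges to a ray. Its endpoints converge, by (a). Any other family contains a sequence with $m_k(\gamma_n)\to\infty$ for some $k$. Its lengths tend to infinity by (1), so no subsequence of its endpoints converges to a point of $G$. By (a), none converges to a point of $\partial G$. ∎

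By (T) and Lemma 3(a), sequentially closed subsets of $\overline G$ are closed. So continuity of maps on $\overline G$ can be checked on sequences.

## 3. Extending a homeomorphism of boundaries

Call sequences $(x_n)$ and $(y_n)$ in $\overline G$ *twins* if, for every infinite $I\subseteq\mathbb N$ and every $z\in\partial G$,
$$
(x_n)_{n\in I}\to z\iff(y_n)_{n\in I}\to z .
$$

**Lemma 4.** *Suppose $\partial G\neq\emptyset$.*

*(a) Every sequence in $\partial G$ has a twin consisting of distinct elements of $G$.*

*(b) Every sequence of distinct elements of $G$ has a twin in $\partial G$.*

*Proof.* Let $\beta_n$ be based segments with distinct endpoints $g_n$, and let $\alpha_n$ be based Morse rays. We claim that $(g_n)$ and $(\alpha_n^+)$ are twins provided that

- (i) $d(g_n,\alpha_n)\le m_3(\alpha_n)$ for all $n$, and
- (ii) for every $I$, if $(\beta_n)_{n\in I}$ is uniformly Morse, then so is $(\alpha_n)_{n\in I}$.

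Indeed, suppose either sequence converges to $z$ along $I$. By Lemma 3(a) and (ii), $(\alpha_n)_{n\in I}$ is uniformly Morse. By (i), Lemma 2 applies on $I$. So $(\beta_n)_{n\in I}$ is uniformly Morse, and along any subsequence where $\alpha_n$ and $\beta_n$ both converge, the limits have the same endpoint. The lengths of the $\beta_n$ tend to infinity, so every subsequence has a further subsequence of this kind. By Lemma 3(a), both sequences converge to $z$ along $I$.

(a) Write the given sequence as $(\alpha_n^+)$. By (1), each integer $m_k(\alpha_n)$ is attained on all sufficiently long initial segments of $\alpha_n$. So we can choose initial segments $\beta_n$ of $\alpha_n$, of strictly increasing lengths, such that
$$
m_k(\beta_n)=m_k(\alpha_n)\qquad\text{for all }k\le n .
$$
Condition (i) is trivial. For fixed $k$, the numbers $m_k(\beta_n)$ and $m_k(\alpha_n)$ agree for all but finitely many $n$. So Lemma 1 gives (ii).

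(b) Following [Z1], we use translates of a Morse line. Such a line exists by a standard limit argument. Take a Morse ray $\rho$. By local finiteness, the geodesics $t\mapsto\rho(j)^{-1}\rho(j+t)$, $t\ge-j$, have a subsequence converging pointwise to a bi-infinite geodesic $\ell$ with $\ell(0)=1$. By (1), $m_k(\ell)\le m_k(\rho)$ for all $k$, so $\ell$ is Morse.

Let $\beta$ be a based segment ending at $g$. Parametrize $L=g\ell$ so that $L(0)=g$ and some vertex $L(s)$ nearest to $1$ has $s\le0$. The integer $d(1,L(t))-t$ is non-increasing in $t\in\mathbb N$ and is at least $-d(1,g)$. It is therefore constant from some $T\ge0$ on. Hence a geodesic from $1$ to $L(T)$, followed by $L[T,\infty)$, is a geodesic ray $\alpha$.

By (P), the path going from $1$ to $L(s)$ and then along $L$ to $L(T)$ is a $3$-path. It passes through $g$ and has its endpoints on $\alpha$. Thus $d(g,\alpha)\le m_3(\alpha)$.

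For $t\ge T$, the initial segment of $\alpha$ ending at $L(t)$ forms a triangle with $\beta$ and $L[0,t]$. By (Q1) and (1), $\alpha$ is Morse, with gauge depending only on those of $\beta$ and $\ell$. Applying this construction to each $g_n$ gives rays $\alpha_n$ satisfying (i) and (ii). ∎

The use of Schröder–Bernstein in the next proof goes back to Halmos [H], who treated sequences in compact metric spaces.

**Proposition 5.** *Let $A,A'$ be infinite groups. Every homeomorphism $p\colon\partial A\to\partial A'$ extends to a homeomorphism $f\colon\overline A\to\overline{A'}$ with $f(1)=1$.*

*Proof.* If the boundaries are empty, both spaces are countably infinite and discrete, and any bijection preserving $1$ will do.

Otherwise, list $A$ without repetition as $(a_n)$. By Lemma 4, choose a twin $(z_n)$ of $(a_n)$ in $\partial A$. Then choose a twin $(a_n')$ of $(p(z_n))$ consisting of distinct elements of $A'$. The injection $u\colon A\to A'$, $a_n\mapsto a_n'$, satisfies
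$$
x_j\to z\iff u(x_j)\to p(z)\tag{2}
$$
for every sequence $(x_j)$ in $A$ and every $z\in\partial A$. Indeed, if some term is repeated infinitely often, both sides are false. Otherwise we may delete repetitions and reorder, so that $(x_j)$ is a subsequence of $(a_n)$. Along this subsequence,
$$
a_n\to z\iff z_n\to z\iff p(z_n)\to p(z)\iff a_n'\to p(z).
$$

Symmetrically, there is an injection $v\colon A'\to A$ satisfying (2) for $p^{-1}$. The usual proof of the Schröder–Bernstein theorem gives a bijection $f\colon A\to A'$ which equals $u$ on $\bigcup_{i\ge0}(vu)^i(A\setminus v(A'))$ and equals $v^{-1}$ elsewhere. Splitting a sequence into the two corresponding parts shows that $f$ satisfies (2). Exchanging two values of $f$ does not affect (2), so we may assume $f(1)=1$.

Extend $f$ by $p$. To check continuity at a boundary point, split a sequence converging to it into its terms in $A$ and its terms in $\partial A$. Use (2) for the former and continuity of $p$ for the latter. All other points are isolated. The same argument applies to $f^{-1}$. ∎

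## 4. Proof of Theorem B

### Geodesics in a free product

Generate $A*B$ by the union of generating sets of $A$ and $B$. A path is labelled by a word, which splits into *syllables*: maximal subwords whose letters come from one factor. Only a last syllable can be infinite. We regard syllables as paths starting at $1$ in the factors. The vertices of the path between consecutive syllables are its *break points*.

If a path from $x$ to $y$ repeats no vertex, its syllables represent nontrivial elements, so they spell the normal form of $x^{-1}y$. Hence all such paths from $x$ to $y$ have the same break points, and corresponding syllables run in the same coset of a factor.

It follows that a path is geodesic exactly when its syllables are geodesic in the factors. It also follows that a $k$-path joining vertices $x,y$ of a geodesic $\gamma=\sigma_1\sigma_2\cdots$ splits, at the break points of $\gamma[x,y]$, into translates of $k$-paths in the factors with endpoints on the syllables $\sigma_i$. Conversely, $k$-paths in a factor are $k$-paths in $A*B$. Therefore
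$$
m_k(\gamma)=\sup_i m_k(\sigma_i),\tag{3}
$$
where the right side is computed in the factors.

We also need the following description of endpoints.

**(E)** *Two based Morse rays in $A*B$ have the same endpoint if and only if they have the same sequence $(\sigma_1^+,\sigma_2^+,\dots)$ of syllable endpoints.*

If the sequences agree, corresponding syllables are uniformly close by (3) and Lemma 2(a), so the rays are asymptotic.

For the converse, each vertex $v$ cuts the Cayley graph into two halves that meet only at $v$, one containing $vA$ and the other $vB$. A vertex $v\neq1$ is a break point of a based ray exactly when $1$ and the tail of the ray lie in different halves. Asymptotic rays have their tails in the same half for every $v$, so they have the same break points. If there are only finitely many break points, the last syllables run in the same coset and are asymptotic there. This proves (E).

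### The map

Proposition 5 gives homeomorphisms $\overline A\to\overline{A'}$ and $\overline B\to\overline{B'}$. Denote both by $f$. For each based Morse geodesic $\sigma$ of positive length in $A$ or $B$, fix a based Morse geodesic $\sigma'$ in $A'$ or $B'$ ending at $f(\sigma^+)$. It has positive length because $f(1)=1$, and it is finite exactly when $\sigma$ is. For a based Morse ray $\gamma=\sigma_1\sigma_2\cdots$ in $A*B$, put
$$
\gamma'=\sigma_1'\sigma_2'\cdots .
$$
This is a geodesic ray in $A'*B'$.

By (3) and Lemma 1, a family of rays is uniformly Morse exactly when its syllables are. By Lemma 3(b), this is a topological property of the sets of syllable endpoints in $\overline A$ and $\overline B$, so $f$ preserves it. Thus $\gamma\mapsto\gamma'$ sends uniformly Morse families to uniformly Morse families. In particular, each $\gamma'$ is Morse.

By (E), the formula $F(\gamma^+)=(\gamma')^+$ defines a map $F\colon\partial(A*B)\to\partial(A'*B')$. The same construction with $f^{-1}$ gives its inverse. By symmetry, it remains to prove that $F$ is continuous.

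### Continuity

Let $C\subseteq\partial(A'*B')$ be closed. We verify (T) for $F^{-1}(C)$. Let $\gamma_n\to\gamma$, where the $\gamma_n$ are uniformly Morse rays with $F(\gamma_n^+)\in C$. The $\gamma_n'$ are uniformly Morse and end in $C$. So it suffices to find a subsequence of $(\gamma_n')$ converging to a ray with endpoint $F(\gamma^+)$.

Suppose $\gamma$ has infinitely many syllables. For each $i$, the first $i$ syllables of $\gamma_n$ are eventually those of $\gamma$. Hence $\gamma_n'\to\gamma'$.

Otherwise $\gamma=\sigma_1\cdots\sigma_r\tau$, where $r\ge0$ and $\tau$ is an infinite syllable. For large $n$, the first $r+1$ syllables of $\gamma_n$ are $\sigma_1,\dots,\sigma_r,\tau_n$, where $\tau_n\to\tau$. The $\tau_n$ are uniformly Morse by (3). So $\tau_n^+\to\tau^+$, and hence $f(\tau_n^+)\to f(\tau^+)$. By Lemma 3(a), a subsequence of $(\tau_n')$ converges to a ray $\eta$ ending at $f(\tau^+)$. Along this subsequence, $\gamma_n'\to\sigma_1'\cdots\sigma_r'\eta$. By (E), this ray ends at $F(\gamma^+)$. ∎

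## 5. Proof of Theorem A

Call a vertex group *non-elementary* if it is infinite and not virtually cyclic. List all pairs $(V_1,V_1'),\dots,(V_r,V_r')$ in which $V_j$ and $V_j'$ are non-elementary vertex groups of $\mathcal G$ and $\mathcal G'$ respectively and $\partial V_j\cong\partial V_j'$. Since $h(\mathcal G)=h(\mathcal G')$, every non-elementary vertex group of either graph occurs in the list. A group may occur several times, and $r$ may be $0$. Put
$$
H=F_2*V_1*\dots*V_r,\qquad H'=F_2*V_1'*\dots*V_r',
$$
where $F_2$ is the free group of rank two. Applying Theorem B $r$ times gives $\partial H\cong\partial H'$.

We claim that $\pi_1\mathcal G$ is quasi-isometric to $H$. Attaching a leaf with trivial vertex and edge group does not change $\pi_1\mathcal G$, so we may assume that $\mathcal G$ has a finite vertex group. The group $H$ has infinitely many ends. Using loops for free generators of $F_2$, we can decompose it over trivial edge groups in two ways:

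- with vertex groups $1,V_1,\dots,V_r$;
- with vertex groups $1,\mathbb Z,V_1,\dots,V_r$.

Take the second if $\mathcal G$ has an infinite virtually cyclic vertex group, and the first otherwise. This decomposition has the same set of quasi-isometry types of vertex groups as $\mathcal G$, so (Q3) proves the claim.

In the same way, $\pi_1\mathcal G'$ is quasi-isometric to $H'$. By (Q2),
$$
\partial\pi_1\mathcal G\cong\partial H\cong\partial H'\cong\partial\pi_1\mathcal G'.\qquad∎
$$
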